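\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Sch}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Op}{\mathfrak{Op}^A}
\newcommand{\ad}{\mathfrak{ad}}
\newcommand{\CB}{\mathfrak C^B}
\newcommand{\TB}{\mathfrak T^B}
\newcommand{\dB}{\,\sharp^B\,}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A Short Proof of the Commutator Criterion\\ for Magnetic Pseudodifferential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

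\begin{abstract}
Iftimie, M\u antoiu and Purice characterized the magnetic Weyl operators with symbols of class $S^0_{0,0}$ by the boundedness of their iterated commutators with the positions and the magnetic momenta. We give a short self-contained proof of this theorem, including its intrinsic form and the equivalence of the Fr\'echet topologies. Both implications come from a single formula, which expands an explicit kernel into kernels of rank one. We use no frames, oscillatory integrals or symbolic calculus, and we assume no version of the Beals or Calder\'on--Vaillancourt theorems.
\end{abstract}

\section{Introduction}

The subject of this note is the Beals type criterion established in \cite{IMP2} for the magnetic Weyl calculus. We prove it, with its original hypotheses and conclusions, from Fourier inversion, Plancherel's theorem and basic facts about tempered distributions. Section 2 contains the gauge independent statement. In Section 3 we compute the magnetic derivations and translations on kernels, and we prove the pair of estimates on which everything rests (Proposition \ref{key}). Section 4 deduces the theorem. The later parts of \cite{IMP2} derive from this theorem criteria for the classes $S^m_\rho$ and several applications; we do not revisit those deductions.

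\subsection{The criterion without magnetic field}

Let $\X=\mathbb R^n$, let $\X'$ be its dual and let $\Xi=\X\times\X'$, with points $Z=(z,\zeta)$ or $U=(u,\mu)$. We write $BC^\infty$ for the smooth functions that are bounded together with all their derivatives, so that $S^0_{0,0}(\Xi)=BC^\infty(\Xi)$. Let $Q_j$ be multiplication by $x_j$, let $D_j=-i\partial_{x_j}$ and put $\ad_S[T]=ST-TS$.

Beals \cite{Be} showed that $T$ has a symbol in $S^0_{0,0}$ exactly when $T$ and its iterated commutators with the $Q_j$ and $D_j$ are bounded on $L^2(\X)$. The necessity is the Calder\'on--Vaillancourt theorem. Cordes \cite{Co2} described the same operators as the smooth vectors for phase-space translations; see \cite{FL} for a recent proof. The arguments of \cite{Co2,FL} use the fact that translating a symbol amounts to conjugating the operator by a unitary. This fails in a variable magnetic field.

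\subsection{The magnetic Weyl calculus}

Throughout, $B$ is a real closed $2$-form on $\X$ with components in $BC^\infty(\X)$. We choose a real vector potential $A$, so that $B_{jk}=\partial_jA_k-\partial_kA_j$, of class $C^\infty_{\rm pol}$ (smooth, with each derivative polynomially bounded). The magnetic momenta are $\Pi^A_j=D_j-A_j$. Put
\begin{align}
\varphi(x,y)&:=\int_0^1(x-y)\cdot A\big(y+s(x-y)\big)\,ds=-\varphi(y,x),\\
k_f(x,y)&:=(2\pi)^{-n}\int_{\X'}e^{i(x-y)\cdot\xi}f\Big(\frac{x+y}2,\xi\Big)\,d\xi .\label{kf}
\end{align}
The magnetic Weyl operator $\Op(f)$ of \cite{MP} is the operator with kernel $e^{i\varphi}k_f$. The map $f\mapsto e^{i\varphi}k_f$ is composed of a partial Fourier transform, a linear change of variables and multiplication by a unimodular $C^\infty_{\rm pol}$ function. It is therefore an isomorphism $\Sch(\Xi)\to\Sch(\X\times\X)$ and $\Sch'(\Xi)\to\Sch'(\X\times\X)$. By the kernel theorem, every continuous operator $\Sch(\X)\to\Sch'(\X)$ equals $\Op(f)$ for a unique $f\in\Sch'(\Xi)$.

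\subsection{The magnetic criterion in a representation; earlier proofs}

\begin{theorem}[{\cite[Theorem 1.1]{IMP2}}]\label{rep}
Let $T:\Sch(\X)\to\Sch'(\X)$ be linear and continuous. Then $T\in\Op\big[S^0_{0,0}(\Xi)\big]$ if and only if, for all $a,\alpha\in\mathbb N^n$ (zero included), the operator
\begin{equation}\label{comm}
\ad_{Q_1}^{a_1}\cdots\ad_{Q_n}^{a_n}\,\ad_{\Pi^A_1}^{\alpha_1}\cdots\ad_{\Pi^A_n}^{\alpha_n}[T]
\end{equation}
is bounded on $L^2(\X)$.
\end{theorem}

The original proof takes the necessity from the magnetic Calder\'on--Vaillancourt theorem of \cite{IMP1}, and gets the sufficiency by adapting a lemma of Bony. The simplest earlier proof known to us is due to Cornean, Helffer and Purice \cite{CHP1,CHP2}, and their method is the one used in recent extensions such as \cite{CT}. It passes through the matrix of $T$ in a magnetic Gabor frame. One establishes the frame expansion, derives off-diagonal decay of the matrix from the commutators, and recovers the symbol by summing a regularized fourfold series. For the converse one estimates the matrix again, by oscillatory integrals, and then bounds the almost diagonal matrix.

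The proof below needs no intermediate characterization of this kind. It starts from the idea of Cordes \cite{Co1,Co2} and Kato \cite{Ka} of writing a symbol as a convolution with a fundamental solution. Athmouni and Purice \cite{AP} carried that idea to the magnetic calculus for the trace norm. They also pointed out what obstructs Kato's argument for the operator norm: the trace class operator it uses now varies with a base point $z$. We get around this by expanding these operators into operators of rank one, with coefficients dominated by an integrable function that does not depend on $z$. The same expansion then bounds the operator by the symbol and the symbol by the operator.

Several other ingredients are borrowed. Separating variables by a Fourier expansion is a classical device, and Nielsen, Peluso and Thorn \cite{NPT} apply it to the magnetic phase in their study of $L^p$ bounds. Our vectors $w_Z$ are magnetic coherent states of the kind found in \cite{MPR,CHP1}. The formulae of Section \ref{formulae} occur in other forms in \cite{IMP2,CHP1}, and the idea of rewriting ordinary derivatives in terms of magnetic ones comes from \cite{IMP2}. Everything we use is proved here. What we believe to be new is Proposition \ref{key} and the resulting proof of both implications.

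\section{The theorem in intrinsic form}

\subsection{Derivations and translations of symbols}

Let $\CB$ be the space of those $f\in\Sch'(\Xi)$ for which $\Op(f)$ is bounded on $L^2(\X)$, with $\|f\|_{\CB}:=\|\Op(f)\|$. The magnetic composition is characterized by $\Op(f\dB g)=\Op(f)\Op(g)$. A change of gauge $A\mapsto A+d\chi$ conjugates $\Op(f)$ by $e^{i\chi}$, so both notions depend only on $B$.

For $U=(u,\mu)$ set $\mathfrak l_U(x,\xi):=\mu\cdot x-u\cdot\xi$ and $\mathfrak e_U:=e^{-i\mathfrak l_U}$. From (\ref{kf}),
\begin{equation}\label{weyl}
\Op(\mathfrak l_U)=\mu\cdot Q-u\cdot\Pi^A,\qquad
\big[\Op(\mathfrak e_U)\psi\big](x)=e^{-i\mu\cdot(x+u/2)+i\varphi(x,x+u)}\,\psi(x+u).
\end{equation}
These operators act continuously on $\Sch(\X)$ and on $\Sch'(\X)$. Hence the \emph{magnetic derivations} and \emph{magnetic translations}
$$
\ad^B_U[f]:=\mathfrak l_U\dB f-f\dB\mathfrak l_U,\qquad
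\TB_U[f]:=\mathfrak e_{-U}\dB f\dB\mathfrak e_U
$$
are defined for every $f\in\Sch'(\Xi)$.

\subsection{The statement}

\begin{definition}
$C^\infty(\TB;\CB)$ consists of those $f\in\CB$ for which $U\mapsto\TB_U[f]\in\CB$ is $C^\infty$ at $U=0$. It carries the seminorms
\begin{equation}\label{semi}
\big\|\ad^B_{U_1}\cdots\ad^B_{U_r}[f]\big\|_{\CB},\qquad r\ge0,\quad |U_1|=\dots=|U_r|=1 .
\end{equation}
\end{definition}

The next statement gathers Theorem \ref{rep} and the two theorems of \cite[Section 2]{IMP2}.

\begin{theorem}\label{main}
For $f\in\Sch'(\Xi)$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $f\in BC^\infty(\Xi)$;
\item[\rm(b)] $\ad^B_{U_1}\cdots\ad^B_{U_r}[f]\in\CB$ for all $r\ge0$ and all $U_1,\dots,U_r\in\Xi$;
\item[\rm(c)] all the commutators {\rm(\ref{comm})} of $T=\Op(f)$ are bounded;
\item[\rm(d)] $f\in C^\infty(\TB;\CB)$.
\end{enumerate}
Moreover, the seminorms {\rm(\ref{semi})} define the usual Fr\'echet topology of $BC^\infty(\Xi)$.
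\end{theorem}

\section{Magnetic derivations and translations on kernels}

\paragraph*{Notations}
\begin{itemize}
\item $\jb x:=(1+|x|^2)^{1/2}$. The scalar product $(\cdot,\cdot)$ of $L^2(\X)$ is antilinear in the first factor. A norm is given the value $+\infty$ outside its space.

\item $\M$ is the algebra of smooth functions $c(x,y)$ on $\X\times\X$ such that each derivative of $c$, including $c$ itself, is bounded by a constant times some power of $\jb{x-y}$. It acts on $\Sch(\Xi)$ and $\Sch'(\Xi)$ by multiplication of the kernel:
$$k_{M_cf}:=c\,k_f .$$
By (\ref{kf}) we have $M_{x_j-y_j}=i\partial_{\xi_j}$ and $k_{\partial_{x_j}f}=(\partial_{x_j}+\partial_{y_j})k_f$.

\item $\D_r$ is the set of operators $\sum_{|\alpha|\le r}M_{c_\alpha}\partial_x^\alpha$ with $c_\alpha\in\M$, and $\D_{-1}:=\{0\}$. Note that $\partial_{\xi_j}\in\D_0$. Since $[\partial_{x_j},M_c]=M_{(\partial_{x_j}+\partial_{y_j})c}$, we have $\D_r\D_s\subset\D_{r+s}$.
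\end{itemize}

\subsection{Explicit formulae}\label{formulae}

The magnetic field enters the proof only through the following identity.

\begin{lemma}\label{phase}
Let $b_j(x,y):=\sum_k(x_k-y_k)\int_0^1s\,B_{jk}\big(y+s(x-y)\big)\,ds$. Then $b_j$ and all its derivatives are $O(\jb{x-y})$, and
$$
\partial_{x_j}\varphi(x,y)=A_j(x)+b_j(x,y),\qquad \partial_{y_j}\varphi(x,y)=-A_j(y)-b_j(y,x).
$$
\end{lemma}

\begin{proof}
The bounds follow from $B_{jk}\in BC^\infty$. With $v=x-y$ we have
$$
\partial_{x_j}\varphi=\int_0^1\Big[A_j+s\sum_kv_k\partial_jA_k\Big](y+sv)\,ds,\qquad
A_j(x)=\int_0^1\Big[A_j+s\sum_kv_k\partial_kA_j\Big](y+sv)\,ds,
$$
the second integrand being $\frac d{ds}[sA_j(y+sv)]$. Subtraction gives the first formula, and the antisymmetry of $\varphi$ gives the second.
\end{proof}

Put $\beta_j(x,y):=b_j(x,y)-b_j(y,x)$, so that $\beta_j\in\M$ and
\begin{equation}\label{beta}
(\partial_{x_j}+\partial_{y_j})\varphi=A_j(x)-A_j(y)+\beta_j(x,y).
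\end{equation}
We also define $\nabla_j:=\partial_{x_j}+iM_{\beta_j}\in\D_1$, the translations $(\tau_uf)(x,\xi):=f(x-u,\xi)$, and
$$
\omega_U(x,y):=\exp\Big\{i\mu\cdot(x-y)-i\int_0^1u\cdot\beta(x-tu,y-tu)\,dt\Big\}.
$$
By Lemma \ref{phase}, a derivative of order $l$ of $\omega_U(x,y)$ with respect to $(U,x,y)$ is $O(\jb{x-y}^l)$, locally uniformly in $U$.

\begin{proposition}\label{explicit}
For $f\in\Sch'(\Xi)$ we have
$$
\ad_{Q_j}[\Op(f)]=\Op(i\partial_{\xi_j}f),\qquad
\ad_{\Pi^A_j}[\Op(f)]=\Op(-i\nabla_jf),\qquad
\TB_U[f]=M_{\omega_U}\tau_uf .
$$
In particular $\ad^B_U=i(\mu\cdot\partial_\xi+u\cdot\nabla)\in\D_1$. The map $U\mapsto\TB_U[f]$ is weakly $C^\infty$ with values in $\Sch'(\Xi)$, and its derivatives are given by the Leibniz rule.
\end{proposition}

\begin{proof}
On the kernel $e^{i\varphi}k_f$, the map $\ad_{Q_j}$ acts as $x_j-y_j$, and $\ad_{\Pi^A_j}$ acts as $-i(\partial_{x_j}+\partial_{y_j})-A_j(x)+A_j(y)$. With (\ref{beta}) this gives the first two formulae. By (\ref{weyl}), the kernel of $\Op(\TB_U[f])$ is $e^{i\mu\cdot(x-y)+ig(1)}k_f(x-u,y-u)$, where
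$$
g(t):=\varphi(x,x-tu)+\varphi(x-tu,y-tu)+\varphi(y-tu,y).
$$
Now $g(0)=\varphi(x,y)$, and $g'(t)=-u\cdot\beta(x-tu,y-tu)$ by (\ref{beta}). This gives the third formula. The last assertion follows from the bounds on $\omega_U$.
\end{proof}

Call a family $(L_\alpha)_{\alpha\in\mathbb N^n}$ \emph{triangular} if $L_\alpha-\partial_x^\alpha\in\D_{|\alpha|-1}$ for every $\alpha$. The ordered products $\nabla^\alpha:=\nabla_1^{\alpha_1}\cdots\nabla_n^{\alpha_n}$ are an example.

\begin{lemma}\label{triang}
If $(L_\alpha)$ is triangular, every $L\in\D_r$ can be written as $\sum_{|\alpha|\le r}M_{c_\alpha}L_\alpha$ with $c_\alpha\in\M$.
\end{lemma}

\begin{proof}
If $L=\sum_{|\alpha|\le r}M_{d_\alpha}\partial_x^\alpha$, then $L-\sum_{|\alpha|=r}M_{d_\alpha}L_\alpha\in\D_{r-1}$. Use induction on $r$.
\end{proof}

\subsection{The two basic estimates}

Fix $N:=2n+1$ and let $E:=(1-\Delta_x)^{-N}$, an automorphism of $\Sch(\Xi)$ and of $\Sch'(\Xi)$. For $c\in\M$ put
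$$
\tn c:=\max_{|\gamma|\le N}\ \sup_{x,y}\ \jb{x-y}^{3N}\,|\partial^\gamma c(x,y)| .
$$

\begin{proposition}\label{key}
There is a constant $C$, depending only on $n$ and $B$, such that for all $c\in\M$ with $\tn c<\infty$,
\begin{align}
\|M_cEf\|_{\CB}&\le C\,\tn c\,\|f\|_\infty &&\text{for } f\in L^\infty(\Xi),\label{up}\\
\|EM_cf\|_\infty&\le C\,\tn c\,\|f\|_{\CB} &&\text{for } f\in\CB.\label{down}
\end{align}
\end{proposition}

\begin{proof}
We may assume $\tn c=1$.

\smallskip
\noindent{\sf Step 1. One kernel governs both operators.}
The operator $E$ is convolution in $x$ with the real even function $\kappa$ whose Fourier transform is $\jb\eta^{-2N}$. For $|\gamma|\le N$, the function $\eta^\gamma\jb\eta^{-2N}$ and all its derivatives are integrable on $\mathbb R^n$. Hence $\kappa\in C^N$, and its derivatives of order at most $N$ decay faster than any power. For $Z=(z,\zeta)$ put
$$
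G_Z(x,y):=e^{i\varphi(x,y)+i\zeta\cdot(x-y)}\,c(x,y)\,\kappa\Big(\frac{x+y}2-z\Big).
$$
Let $f\in\Sch(\Xi)$. Formula (\ref{kf}) and its inverse $f(z,\zeta)=\int e^{-i\zeta\cdot v}k_f(z+\frac v2,z-\frac v2)\,dv$ give
\begin{equation}\label{two}
e^{i\varphi}k_{M_cEf}=(2\pi)^{-n}\int_\Xi f(Z)\,G_Z\,dZ,\qquad
(EM_{\bar c}f)(Z)=\iint\overline{G_Z}\;e^{i\varphi}k_f\,dx\,dy .
\end{equation}

\smallskip
\noindent{\sf Step 2. Expansion into kernels of rank one.}
Define
$$
w_Z(x):=e^{i\varphi(x,z)+i\zeta\cdot x}\jb{x-z}^{-n}.
$$
The number $C_0:=\|w_Z\|_{L^2}^2$ is finite and independent of $Z$. Plancherel's theorem in $\zeta$, followed by integration in $z$, gives
\begin{equation}\label{planch}
\int_\Xi|(w_Z,\psi)|^2\,dZ=(2\pi)^nC_0\,\|\psi\|^2_{L^2}.
\end{equation}
We have $G_Z(x,y)=w_Z(x)\,\overline{w_Z(y)}\,\Psi_z(x,y)$, where
$$
\Psi_z(x,y):=e^{iF_z(x,y)}\cdot\jb{x-z}^n\jb{y-z}^n\cdot c(x,y)\,\kappa\Big(\frac{x+y}2-z\Big)
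$$
and $F_z(x,y):=\varphi(x,y)-\varphi(x,z)+\varphi(y,z)$. By Lemma \ref{phase}, the vector potential cancels from the derivatives of $F_z$:
$$
\partial_{x_j}F_z=b_j(x,y)-b_j(x,z),\qquad \partial_{y_j}F_z=b_j(y,z)-b_j(y,x).
$$
Let $R:=(1+|x-z|^2+|y-z|^2)^{1/2}$, and consider derivatives in $(x,y)$ of order at most $N$. Uniformly in $z$:
\begin{itemize}
\item those of $e^{iF_z}$ are $O(R^N)$, since every derivative of $F_z$ of positive order is $O(R)$;
\item those of $\jb{x-z}^n\jb{y-z}^n$ are $O(R^{2n})$;
\item those of $c(x,y)\,\kappa(\frac{x+y}2-z)$ are $O(R^{-3N})$, since $R\le\sqrt2\,\jb{x-y}\jb{\frac{x+y}2-z}$.
\end{itemize}
So the derivatives of $\Psi_z$ of order at most $N$ are $O(R^{-2n-2})$, and their norms in $L^1(\mathbb R^{2n})$ are bounded uniformly in $z$. Fourier inversion yields
$$
\Psi_z(x,y)=\iint\lambda_z(\eta,\theta)\,e^{i\eta\cdot x-i\theta\cdot y}\,d\eta\,d\theta,\qquad
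|\lambda_z(\eta,\theta)|\le\lambda(\eta,\theta):=C_1\jb{(\eta,\theta)}^{-N},
$$
with $C_1$ depending only on $n$ and $B$. The majorant $\lambda$ is integrable because $N>2n$. Absorbing the exponentials into $w_Z$, we obtain
\begin{equation}\label{rankone}
G_Z(x,y)=\iint\lambda_z(\eta,\theta)\;w_{(z,\zeta+\eta)}(x)\;\overline{w_{(z,\zeta+\theta)}(y)}\;d\eta\,d\theta .
\end{equation}

\smallskip
\noindent{\sf Step 3. The estimates for $f\in\Sch(\Xi)$.}
Insert (\ref{rankone}) in (\ref{two}); all the integrals converge absolutely. The first identity, the Cauchy--Schwarz inequality in $Z$ and (\ref{planch}) give, for $\psi,\chi\in\Sch(\X)$,
\begin{align*}
\big|\big(\psi,\Op(M_cEf)\chi\big)\big|
&\le\frac{\|f\|_\infty}{(2\pi)^n}\iint\lambda(\eta,\theta)\int_\Xi\big|(\psi,w_{(z,\zeta+\eta)})\big|\,\big|(w_{(z,\zeta+\theta)},\chi)\big|\,dZ\,d\eta\,d\theta\\
&\le C_0\|\lambda\|_{L^1}\,\|f\|_\infty\,\|\psi\|_{L^2}\|\chi\|_{L^2}.
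\end{align*}
The second identity gives
$$
|(EM_{\bar c}f)(Z)|\le\iint\lambda(\eta,\theta)\,\big|\big(w_{(z,\zeta+\eta)},\Op(f)\,w_{(z,\zeta+\theta)}\big)\big|\,d\eta\,d\theta
\le C_0\|\lambda\|_{L^1}\,\|f\|_{\CB}.
$$
Since $\tn{\bar c}=\tn c$, these are (\ref{up}) and (\ref{down}).

\smallskip
\noindent{\sf Step 4. General $f$.}
The operators $M_c$ and $E$ are weakly continuous on $\Sch'(\Xi)$, and the closed balls of $L^\infty$ and of $\CB$ are weakly closed in $\Sch'(\Xi)$. It is therefore enough to approximate $f$ in $\Sch'(\Xi)$ by Schwartz functions of no larger norm. For $f\in L^\infty$, cut off and mollify. For $f\in\CB$, take the symbols of $p_l\Op(f)p_l$, where $p_l$ is the orthogonal projection onto the Hermite functions of degree at most $l$. The kernels of these operators are partial sums of the Hermite expansion of $e^{i\varphi}k_f$, so they belong to $\Sch$ and converge to $e^{i\varphi}k_f$ in $\Sch'$.
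\end{proof}

\section{Proof of Theorem \ref{main}}

Let $P:=1-\Delta_\xi=M_{\jb{x-y}^2}$. For any $c\in\M$ and every large enough integer $m$,
\begin{equation}\label{split}
M_c=M_{c'}P^m,\qquad\text{where } c':=\jb{x-y}^{-2m}c\ \text{ satisfies }\ \tn{c'}<\infty .
\end{equation}
Thus Proposition \ref{key} applies to every $c\in\M$, at the price of some derivatives in $\xi$.

\subsection{The embedding $BC^\infty(\Xi)\subset C^\infty(\TB;\CB)$}

Write $M_c=M_{c'}E\,(1-\Delta_x)^NP^m$. Then (\ref{up}) gives
\begin{equation}\label{cv}
\|M_ch\|_{\CB}\le C\,\tn{c'}\,\big\|(1-\Delta_x)^NP^mh\big\|_\infty,\qquad h\in BC^\infty(\Xi).
\end{equation}
Let $f\in BC^\infty(\Xi)$. Since $\ad^B_{U_1}\cdots\ad^B_{U_r}\in\D_r$, the symbol $\ad^B_{U_1}\cdots\ad^B_{U_r}[f]$ is a finite sum of terms $M_c\partial_x^\alpha f$. So (\ref{cv}) proves (b), and shows that the seminorms (\ref{semi}) are continuous on $BC^\infty(\Xi)$. By (\ref{weyl}), condition (c) is a special case of (b).

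We turn to (d). By Proposition \ref{explicit}, each weak derivative of $U\mapsto\TB_U[f]$ is a finite linear combination of terms $M_{c_U}\tau_u\partial_x^\alpha f$, where $c_U$ is a $U$-derivative of $\omega_U$. For $U$ in a bounded set, a single $m$ makes $\tn{c'_U}$ bounded. By (\ref{cv}), all these weak derivatives are locally bounded in $\CB$. Let $H(U)$ be any one of them. Taylor's formula for the scalar functions $(\psi,\Op(H(U))\chi)$, with $\psi,\chi\in\Sch(\X)$, gives
$$
\big\|H(U+V)-H(U)-V\cdot\partial_UH(U)\big\|_{\CB}=O(|V|^2).
$$
Hence $U\mapsto\TB_U[f]$ is $C^\infty$ in norm on all of $\Xi$, and (d) holds.

\subsection{The embedding $C^\infty(\TB;\CB)\subset BC^\infty(\Xi)$}

Each of the conditions (c) and (d) provides a triangular family $(L_\alpha)$ such that
\begin{equation}\label{hyp}
\partial_\xi^aL_\alpha f\in\CB\qquad\text{for all } a,\alpha\in\mathbb N^n.
\end{equation}
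Under (c), take $L_\alpha=\nabla^\alpha$ and use Proposition \ref{explicit}. Under (d), take $L_\alpha=(-\partial_u)^\alpha\big(M_{\omega_{(u,0)}}\tau_u\big)\big|_{u=0}$. This family is triangular by the Leibniz rule, because $\omega_0=1$. Since $\omega_U=e^{i\mu\cdot(x-y)}\omega_{(u,0)}$, we have
$$
\partial_\xi^aL_\alpha f=(-\partial_\mu)^a(-\partial_u)^\alpha\,\TB_U[f]\,\big|_{U=0}.
$$
This belongs to $\CB$, as derivatives in norm agree with the weak ones.

Now assume (\ref{hyp}), and let $\partial^\gamma$ be any derivative on $\Xi$. The operator $(1-\Delta_x)^N\partial^\gamma$ belongs to $\D_{|\gamma|+2N}$. By Lemma \ref{triang} it equals $\sum_\alpha M_{c_\alpha}L_\alpha$, with $|\alpha|\le|\gamma|+2N$. Apply $E$ and use (\ref{split}), with one $m$ for all the $c_\alpha$:
$$
\partial^\gamma f=\sum_\alpha E\,M_{c'_\alpha}\,P^mL_\alpha f .
$$
By (\ref{down}) and (\ref{hyp}),
\begin{equation}\label{final}
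\|\partial^\gamma f\|_\infty\le C_\gamma\sum_{|\alpha|\le|\gamma|+2N}\|P^mL_\alpha f\|_{\CB}<\infty .
\end{equation}
All distributional derivatives of $f$ are bounded, so $f\in BC^\infty(\Xi)$. This proves (c)$\Rightarrow$(a) and (d)$\Rightarrow$(a).

Finally, for $L_\alpha=\nabla^\alpha$ the sum in (\ref{final}) is dominated by finitely many of the seminorms (\ref{semi}). Hence the two topologies coincide. This completes the proof of Theorem \ref{main}, whose equivalence (a)$\Leftrightarrow$(c) is Theorem \ref{rep}.\hfill$\square$

\begin{remark}
The number of commutators needed to bound the symbol does not depend on $B$. When $(1-\Delta_x)^N$ is expanded in the $\nabla^\alpha$, each factor $\beta_j$, or derivative of $\beta_j$, in a coefficient uses up at least one of the $2N$ derivatives. So the $c_\alpha$ and all their derivatives are $O(\jb{x-y}^{2N})$, and $m=3N$ is admissible in (\ref{final}) for $\gamma=0$. Thus $f\in L^\infty(\Xi)$ as soon as the commutators (\ref{comm}) with $|a|\le12n+6$ and $|\alpha|\le4n+2$ are bounded. We have not tried to optimize these numbers.
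\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} N. Athmouni, R. Purice, \emph{A Schatten--von Neumann class criterion for the magnetic Weyl calculus}, arXiv:1601.04613.

\bibitem{Be} R. Beals, \emph{Characterization of pseudodifferential operators and applications}, Duke Math. J. 44 (1977), 45--57.

\bibitem{Co1} H. O. Cordes, \emph{On compactness of commutators of multiplications and convolutions, and boundedness of pseudodifferential operators}, J. Funct. Anal. 18 (1975), 115--131.

\bibitem{Co2} H. O. Cordes, \emph{On pseudodifferential operators and smoothness of special Lie-group representations}, Manuscripta Math. 28 (1979), 51--69.

\bibitem{CHP1} H. D. Cornean, B. Helffer, R. Purice, \emph{A Beals criterion for magnetic pseudo-differential operators proved with magnetic Gabor frames}, Comm. Partial Differential Equations 43 (2018), 1196--1204; arXiv:1804.05220.

\bibitem{CHP2} H. D. Cornean, B. Helffer, R. Purice, \emph{Matrix representation of magnetic pseudo-differential operators via tight Gabor frames}, arXiv:2212.12229.

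\bibitem{CT} H. D. Cornean, M. H. Thorn, \emph{Magnetic Weyl super calculus: Schatten-class properties, commutator criterion, and complete positivity}, arXiv:2603.26455.

\bibitem{FL} R. Fulsche, L. van Luijk, \emph{Heisenberg-smooth operators from the phase space perspective}, arXiv:2410.00458.

\bibitem{IMP1} V. Iftimie, M. M\u antoiu, R. Purice, \emph{Magnetic pseudodifferential operators}, Publ. RIMS 43 (2007), 585--623.

\bibitem{IMP2} V. Iftimie, M. M\u antoiu, R. Purice, \emph{Commutator criteria for magnetic pseudodifferential operators}, Comm. Partial Differential Equations 35 (2010), 1058--1094; arXiv:0902.0513.

\bibitem{Ka} T. Kato, \emph{Boundedness of some pseudo-differential operators}, Osaka J. Math. 13 (1976), 1--9.

\bibitem{MP} M. M\u antoiu, R. Purice, \emph{The magnetic Weyl calculus}, J. Math. Phys. 45 (2004), 1394--1417.

\bibitem{MPR} M. M\u antoiu, R. Purice, S. Richard, \emph{Coherent states in the presence of a variable magnetic field}, arXiv:0911.2451.

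\bibitem{NPT} M. Nielsen, G. Peluso, M. H. Thorn, \emph{$L^p$-boundedness of magnetic pseudodifferential operators}, arXiv:2611.32323.

\end{thebibliography}

\end{document}
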